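\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\C}{{\bf C}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\wt}{\widetilde}
\newcommand{\head}[1]{\par\bigskip\noindent{\bf #1}}
\newcommand{\pf}{\par\medskip\noindent{\bf Proof.} }
\newcommand{\qed}{\ \ Q.E.D.\par\medskip}

\begin{document}

\title{A Poincar\'e-Hopf type formula for homomorphisms\\ with non-isolated singularities, and its converse}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We express the difference of the Chern characters of two complex vector bundles through local degrees of a homomorphism between them. The locus of corank $k$ may have any codimension at least $2k$, and no transversality is required. This bound is sharp, and every homomorphism with a subanalytic singular set can be deformed to satisfy it without enlarging that set. Conversely, a homomorphism for which all these inequalities are strict exists exactly when the integral Chern classes of the two bundles agree. We also give a Poincar\'e-Hopf formula for arbitrary complex vector fields, together with a converse.
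\end{abstract}

\section{Introduction and the statement of the main results}

Throughout, $M$ is a smooth manifold of dimension $2n\ge2$, closed and oriented, and $E_\pm$ are complex vector bundles of rank $r$ over it, with Hermitian metrics and connections. Homomorphisms are only assumed to be continuous. For $v:E_+\to E_-$ and $k\ge1$, put
$$Z_k(v)=\{x\in M:\dim\ker v_x\ge k\},\qquad Z(v)=Z_1(v).$$
Codimensions of subsets of $M$ refer to covering dimension, and the empty set has infinite codimension.

When $Z(v)$ is finite, Feng, Li and Zhang \cite[Theorem 1.1]{FLZ} proved that
$$\langle\ch(E_+)-\ch(E_-),[M]\rangle=(-1)^{n-1}\sum_{p\in Z(v)}\deg(v_p),\eqno(1.1)$$
where $\deg(v_p)\in K^1(S^{2n-1})=\Z$ is the class of $v$ on a small sphere around $p$. Their hypothesis forces $E_+$ and $E_-$ to be isomorphic outside a finite set. We extend (1.1) to a class of homomorphisms which exist between any two bundles of the same rank.

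Let $\pi:P=P(E_+)\to M$ be the bundle of lines in $E_+$, with tautological bundle $L$, and let $u=c_1(L^*)$. The section $v|_L$ of $\Hom(L,E_-)$ vanishes on the {\it kernel set}
$$\wt Z(v)=\{(x,\ell)\in P:\ell\subset\ker v_x\}.$$
It has a relative Euler class $e_v\in H^{2r}(P,P\setminus\wt Z(v);\Z)$. For a cohomology class $\beta$ defined near $\wt Z(v)$, write $\langle\beta,D(v)\rangle=\langle\beta\,e_v,[P]\rangle$. We call $D(v)$ the {\it zero cycle} of the section. Its dimension is $2n-2$. Using Chern forms, define a closed form on $P$ by
$$R=\frac1{1-u}\int_0^1\frac{dt}{1+t(c-1)},\qquad c=\frac{c(E_-)}{c(E_+)}.\eqno(1.2)$$

We call $v$ {\it admissible} if it satisfies the following assumption.

\head{Basic Assumption 1.0.} (a) $Z(v)$ is a disjoint union of finitely many connected $C^1$ submanifolds $S$, the {\it strata}, over each of which $\ker v$ is a $C^1$ subbundle, of rank $k(S)$. The set $\wt Z(v)$ is the image of a finite simplicial complex under an injective Lipschitz map, and its fibres over the point strata are subcomplexes.

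(b) Every stratum of positive dimension satisfies $\codim S\ge2k(S)$.

\bigskip
Part (a) is a regularity condition. It holds if $Z(v)$ is finite, if $v$ is smooth and generic, or if $v$ is smooth and $Z(v)$ is a disjoint union of closed submanifolds on which the rank is constant. It also holds for all real analytic or subanalytic $v$, since compact subanalytic sets have triangulations, compatible with given subanalytic subsets, that are $C^1$ on closed simplices \cite{OS,CP}. Part (b) should be compared with the generic codimension $2k^2$. A stratum of positive dimension is {\it critical} if $\codim S=2k(S)$.

We now define the local degrees. For $a,k\ge1$, the space of injective linear maps $\C^a\to\C^{a+k-1}$ is $(2k-2)$-connected and has $\pi_{2k-1}=\Z$. So a homomorphism $w$ between bundles of these ranks over an oriented $2k$-ball, injective over the boundary, has an index $\ind(w)\in\Z$. It is normalized so that $\ind({\rm Id}\oplus\phi)$ is the Brouwer degree of $\phi$, for a map $\phi$ into $\C^k$.

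Let $S$ be critical, $k=k(S)$, and $(x,\ell)\in\wt S=P(\ker v|_S)$. Take a small oriented $2k$-ball $B$ transverse to $S$ at $x$, and a smooth subbundle $W\subset E_+|_B$ of complex codimension $k-1$ with $W_x\cap\ker v_x=\ell$. Set
$$\mu(x,\ell)=\ind(v|_W).$$
The orientation of $B$ also orients $\wt S$ locally. Reversing it changes both this orientation and the sign of $\mu$, so integrals $\int_{\wt S}\mu\,\omega$ involve no choice.

Let $p$ be a point stratum. Extend a subspace $W_p\subset E_{+,p}$ of complex codimension $n-1$ to a smooth subbundle $W$ over a small ball around $p$. Define the {\it mean degree}
$$\bar\mu(p)=\int\ind(v|_W)\,dW_p,$$
where $dW_p$ is the invariant probability measure on the Grassmannian. If $r<n$, set $\bar\mu(p)=0$. We shall see that both indices are defined almost everywhere and are integrable.

\head{Theorem 1.1.} {\it (i) For every $v$ and every closed form $\alpha$ on $M$ of degree $2n-2j$, $1\le j\le n$,
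$$\langle\alpha\,(\ch(E_+)-\ch(E_-)),[M]\rangle=\frac{(-1)^j}{(j-1)!}\langle\alpha R,D(v)\rangle.\eqno(1.3)$$
(ii) If $v$ is admissible, then
$$\langle\ch(E_+)-\ch(E_-),[M]\rangle=\frac{(-1)^n}{(n-1)!}\Big(\sum_p\bar\mu(p)+\sum_S\int_{\wt S}\mu R\Big),\eqno(1.4)$$
where $p$ runs over the point strata and $S$ over the critical strata. For $j<n$ one has $\langle\alpha R,D(v)\rangle=\sum_S\int_{\wt S}\mu\,\alpha R$.}

\bigskip
For finite $Z(v)$, (1.4) is (1.1); see Corollary 2.5. Condition (b) cannot be relaxed: for every other pair of positive codimension and corank, the transverse homotopy class of $v$ and the normal, kernel and cokernel bundles fail to determine the left hand side (Example 2.7).

Nevertheless, admissibility can be arranged without enlarging a subanalytic singular set. Give $M$ and $E_\pm$ real analytic structures, and let $A\supset Z(v)$ be closed and subanalytic. Say that $v'$ is {\it $A$-equivalent} to $v$ if $Z(v')\subset A$ and the two are homotopic through isomorphisms over $M\setminus A$. Then $e_v$ and $e_{v'}$ agree relative to $\pi^{-1}(M\setminus A)$. Hence each component of $A$ makes the same contribution to (1.3) for both, and they have the same local Chern classes
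$$c_i(v)=\pi_*(u^{i-1}e_v)\in H^{2i}(M,M\setminus A;\Z),\qquad i\ge1.$$

\head{Theorem 1.2.} {\it Let $v$ be arbitrary and let $A\supset Z(v)$ be closed and subanalytic.

(i) $v$ is $A$-equivalent to an admissible $v'$ with $\codim Z_k(v')\ge2k$ for all $k$.

(ii) Let $1\le j\le n$. One can require in addition that $\codim Z_k(v')>2k$ for all $k\le j$ if and only if $c_1(v),\dots,c_j(v)$ vanish.}

\bigskip
Part (ii) is an analogue of Hopf's theorem on removing zeros of total index zero. It also tells us when the formula can be reduced to a sum over points. In the next statement, Chern classes are integral and Basic Assumption 1.0 is not imposed.

\head{Corollary 1.3.} {\it (i) One has $c(E_+)=c(E_-)$ if and only if there is a smooth $v$ with $\codim Z_k(v)>2k$ for all $k$.

(ii) One has $c_i(E_+)=c_i(E_-)$ for all $i<n$ if and only if there are a smooth $v$ and a finite set $\Sigma$ with
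$$\codim(Z_k(v)\setminus\Sigma)>2k\quad\hbox{for all }k.\eqno(1.5)$$
For every continuous $v$ satisfying (1.5), the germ of $v$ at $p\in\Sigma$ determines an integer $\mu_p$, and}
$$\langle\ch(E_+)-\ch(E_-),[M]\rangle=\frac{(-1)^n}{(n-1)!}\sum_{p\in\Sigma}\mu_p.\eqno(1.6)$$

That the Chern character localizes on $Z(v)$ is classical \cite{BFM,I,Q}; the problem is to evaluate the local terms. Lin \cite{L} extended (1.1) to singular sets contained in odd spheres with trivial normal bundle. For singular submanifolds, Nair \cite{N} wrote the residue as a fibre integral of a transgression form, and Chen \cite{Ch} wrote it as a formal quotient by the normal Euler class. Harvey and Lawson \cite{HL2}, refining a formula of MacPherson, computed the residues for generic maps and for analytic maps whose strata have the generic codimension; see also \cite{Ci}. They also constructed residue currents for all analytic maps, and computed further cases such as direct sums and tensor products.

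The passage to $P(E_+)$ is the usual device for the Thom-Porteous formula (\cite[Chapter 14]{F}, \cite{HL1}), and Theorem 1.1(i) is a formal consequence of it. What we believe to be new is the evaluation by degrees in the whole range (b), together with Theorem 1.2 and Corollary 1.3. The averaging of indices follows an idea of Banchoff \cite{B}. Corollary 1.3(i) may be compared with Peterson's theorem \cite{P} that Chern classes determine a bundle of stable rank under a hypothesis on torsion. For wild singular sets outside (1.5) we obtain only (1.3).

Formula (1.1) was motivated by a question of Jacobowitz \cite{J} on counting the Euler characteristic with a complex vector field. In Section 4 we answer it for every such field. Theorem 1.1 is proved in Section 2, and Theorem 1.2 and Corollary 1.3 in Section 3.

\section{A proof of Theorem 1.1}

\noindent{\bf Lemma 2.1.} {\it Let $w:\C^a\to\C^{a+k-1}$ be a homomorphism over an oriented $2k$-ball $B$, injective over $\partial B$. Then $\ind(w)$ is the relative Euler number of the section $w|_L$ over $B\times\C P^{a-1}$.}

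\pf Both numbers depend only on the homotopy class of $w|_{\partial B}$, so we may take $w={\rm Id}\oplus\phi$. All zeros then lie in the affine chart centred at the last coordinate line. There the section is $(y,z)\mapsto(z,\phi(y))$, which has the same degree as $\phi$.\qed

\head{Lemma 2.2.} {\it For $i\ge1$, the image of $\pi_*(u^{i-1}e_v)$ in $H^{2i}(M;\Z)$ is the component of $c$ of degree $2i$.}

\pf The image of $e_v$ in $H^{2r}(P)$ is $\sum_ac_a(E_-)u^{r-a}$. Moreover $\pi_*(u^{r-1+m})$ is the component of $c(E_+)^{-1}$ of degree $2m$, and is zero for $m<0$. The projection formula gives the result.\qed

Summing over $i$ gives $\pi_*(e_v/(1-u))=c-1$ in $H^*(M)$. Hence
$$\pi_*(R\,e_v)=\int_0^1\frac{(c-1)\,dt}{1+t(c-1)}=\log c=\sum_{j\ge1}(-1)^j(j-1)!\,\big(\ch_j(E_+)-\ch_j(E_-)\big),\eqno(2.1)$$
the last equality by the splitting principle. This proves (1.3).

Now let $v$ be admissible. For a point stratum $p$ put $F_p=P(\ker v_p)$, and let $F=\bigcup F_p$. By (b), $\wt Z(v)\setminus F$ is a finite union of manifolds $P(\ker v|_S)$, of dimension
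$$2n-\codim S+2k(S)-2\le2n-2,$$
with equality exactly for the critical strata. So every simplex not contained in $F$ has dimension at most $2n-2$.

Let $\Gamma\subset\wt Z(v)$ be the image of the $(2n-3)$-skeleton. It is closed and has zero $(2n-2)$-dimensional Hausdorff measure. By Alexander duality, $D(v)$ is a class in $H_{2n-2}(\wt Z(v);\Z)$. Represent it by a simplicial cycle
$$z=z'+\sum_pz_p,$$
where $z_p$ is a chain in $F_p$ and no simplex of $z'$ lies in $F$. The simplices are Lipschitz, so $\langle\omega,D(v)\rangle=\int_z\omega$ for every closed form $\omega$ on $P$.

\head{Lemma 2.3.} {\it For critical $S$, the function $\mu$ is well defined, locally constant and bounded on $\wt S\setminus\Gamma$. For every form $\omega$ on $P$,}
$$\int_{z'}\omega=\sum_S\int_{\wt S}\mu\,\omega.\eqno(2.2)$$

\pf The set $\wt Z(v)\setminus(F\cup\Gamma)$ is open in $\wt Z(v)$ and is a disjoint union of open $(2n-2)$-simplices. By invariance of domain, $\wt S\setminus\Gamma$ is open in it. So $\wt Z(v)$ coincides with $\wt S$ near any $(x,\ell)\in\wt S\setminus\Gamma$. There $e_v$ is an integer multiple of the Thom class of $\wt S$, and the integer is the coefficient in $z'$ of the simplex containing $(x,\ell)$, oriented as $\wt S$.

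Take $B$ and $W$ as in the definition of $\mu$. The only point of $\wt Z(v)$ in $P(W_x)$ is $(x,\ell)$. If $B$ is small, compactness shows that $P(W)\cap\wt Z(v)$ is close to this point, and so lies in $\wt S$. As $B\cap S=\{x\}$, the intersection is just $(x,\ell)$, and $v|_W$ is injective on $B\setminus\{x\}$.

Since $W_x+\ker v_x=E_{+,x}$, the manifold $P(W)$ meets $\wt S$ transversally, and our orientations make the intersection positive. Thus the coefficient above is the Euler number of the section over $P(W)$. By Lemma 2.1 it equals $\mu(x,\ell)$.

Finally, $\Gamma$ and the parts of $\wt Z(v)\setminus F$ over noncritical strata have zero $(2n-2)$-dimensional measure. The change of variables formula for Lipschitz maps now gives (2.2), and shows that each critical $\wt S$ has finite volume.\qed

\head{Lemma 2.4.} {\it For a point stratum $p$, the mean degree is well defined, and}
$$\int_{z_p}u^{n-1}=\bar\mu(p).\eqno(2.3)$$

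\pf If $r<n$ then $z_p=0$. Otherwise, let $G$ be the Grassmannian of the subspaces $W_p$. Let $I=\{(\ell,W_p):\ell\subset W_p\}$, with projections $a:I\to P(E_{+,p})$ and $b:I\to G$.

The set $b(a^{-1}(\Gamma\cap F_p))$ is covered by Lipschitz images of cells of dimension less than $\dim G$. So $P(W_p)$ misses $\Gamma$ for almost every $W_p$. Fix such a $W_p$. The closure of $\wt Z(v)\setminus F_p$ meets $F_p$ only within $\Gamma$. Hence, over a small enough ball, $P(W)$ misses this closure, and $v|_W$ is injective away from $p$. By Lemma 2.1,
$$\ind(v|_W)=z\cdot P(W)=z_p\cdot P(W_p).$$
The first intersection number is taken in $P$. The second is taken in $P(E_{+,p})$, and is defined because $\partial z_p$ lies in $\Gamma$.

The form $a_*b^*(dW_p)$ on $P(E_{+,p})$ is unitarily invariant and has integral one over a linear $\C P^{n-1}$. It therefore equals $u^{n-1}$. The area formula for $b$ on the Lipschitz chain $a^{-1}(z_p)$ gives integrability, together with Crofton's formula
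$$\int_{z_p}u^{n-1}=\int_{a^{-1}(z_p)}b^*(dW_p)=\int_Gz_p\cdot P(W_p)\,dW_p.$$
This is (2.3).\qed

Forms of positive degree pulled back from $M$ vanish on $F_p$. So $\int_{z_p}R=\int_{z_p}u^{n-1}$, and $\int_{z_p}\alpha R=0$ if $j<n$. With (1.3), Lemmas 2.3 and 2.4 complete the proof of Theorem 1.1.\qed

When the strata are closed, the formula takes the following form. For a submanifold $Y$ of codimension $2k$, let $\deg_Y(v)$ be the degree of $v$ on a small normal sphere, with the sign convention of (1.1).

\head{Corollary 2.5.} {\it Let $v$ be smooth. Suppose that $Z(v)$ is a finite disjoint union of closed connected oriented submanifolds $Y$, each of which is a point or carries a kernel of constant rank at most $\frac12\codim Y$. Then $\langle\ch(E_+)-\ch(E_-),[M]\rangle$ equals
$$(-1)^{n-1}\sum_Y\frac{(k-1)!}{(n-1)!}\deg_Y(v)\int_Y\int_0^1\frac{dt}{(1-t)\,c(\ker v)+t\,c(\coker v)},\eqno(2.4)$$
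where the sum is over the points and the critical components, and $2k=\codim Y$.}

\pf Here $\ind(v|_W)$ is defined for all $W$ and does not depend on $W$. The degree is, up to the sign fixed by (1.1), the Chern character number of the bundle over $S^{2k}$ obtained by clutching with $v$. Applying (1.4) on that sphere gives $\ind(v|_W)=-(k-1)!\deg_Y(v)$. This settles the points.

On a critical $Y$ one has $c=c(\coker v)/c(\ker v)$ in cohomology, and the fibre integral of $1/(1-u)$ over $P(\ker v)$ is $c(\ker v)^{-1}$. Substitution in (1.4) gives (2.4).\qed

\head{Example 2.6.} At a non-isolated point the mean degree need not be rational. For $\lambda>0$, consider near $0\in\C^2$
$$v(z_1,z_2)=\begin{pmatrix}z_1&\lambda\bar z_1\\ z_2&0\end{pmatrix}.$$
The two punctured coordinate axes are critical strata. If $W$ is spanned by the unit vector $(a,b)$, then $\ind(v|_W)$ is almost always the sign of $|a|-\lambda|b|$. Since $|a|^2$ is uniformly distributed in $[0,1]$, we get $\bar\mu(0)=(1-\lambda^2)/(1+\lambda^2)$.

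\head{Example 2.7.} We show that (b) is sharp. Let $1\le q<2n$ and $q<2k$, and put $j=\min(k,n)$, so that $q<2j$. For any $d\in\Z$, clutching gives bundles of rank $k$ over $S^{2j}$ and a smooth homomorphism $w$ between them with one singular point $p$, of degree $d$. Let $\rho\ge0$ be smooth and vanish exactly on a great sphere $S^{2j-q}$ through $p$. On $M=S^{2j}\times\C P^{n-j}$ take $v=\rho w\otimes{\rm Id}_H$, where $H$ is the hyperplane bundle.

Then $Z(v)=S^{2j-q}\times\C P^{n-j}$ has codimension $q$ and trivial normal bundle. The kernel and cokernel are both isomorphic to $H^{\oplus k}$. On small normal spheres $v$ is null-homotopic: this is clear away from $p$, and $Z(v)$ is connected. None of these data depend on $d$, but the Chern character number is $(-1)^{j-1}d/(n-j)!$.

\section{Proofs of Theorem 1.2 and Corollary 1.3}

Choose a subanalytic triangulation of $M$ in which $A$ is a subcomplex. It is a PL triangulation, because locally subanalytically homeomorphic polyhedra are PL homeomorphic \cite{SY}.

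The dual cell $\sigma^*$ of a simplex $\sigma$ of codimension $q$ is a $q$-ball. It is the cone over $\partial\sigma^*$ with vertex at the barycentre of $\sigma$. Write its points as $ty$, with $y\in\partial\sigma^*$ and $0\le t\le1$. For $t>0$, the points $ty$ and $y$ lie in the same open simplex of the triangulation.

Let $C$ be the union of the cells $\sigma^*$ with $\sigma\not\subset A$. It is a deformation retract of $M\setminus A$. Let $X^q$ be the union of $C$ and the dual cells of dimension at most $q$. On $X^{-1}=C$, let $v'$ be a close analytic approximation of $v$. We extend it over one cell at a time, keeping it invertible outside $A$. The result will be $A$-equivalent to $v$.

All maps and trivializations in this construction are taken continuous and subanalytic. This is possible by approximation, since they are only subject to open conditions and to subanalytic boundary values.

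\head{Lemma 3.1.} {\it Let $v'$ be given over $\partial\sigma^*$, and trivialize $E_+$ over $\sigma^*$. Let $W\subset\C^r$ have complex codimension $m$, and suppose that $v'|_W$ extends to an injective homomorphism $w:W\to E_-$ over $\sigma^*$. Then $v'$ extends over $\sigma^*$ so that $v'|_W=w$, the corank at the vertex is $m$, and for $t>0$ the corank at $ty$ equals that at $y$.}

\pf Complete a basis of $W$ to a basis of $\C^r$, and its image under $w$ to a frame of $E_-$ over $\sigma^*$. Over the boundary, $v'$ is then the case $t=1$ of
$$v'(ty)=\begin{pmatrix}{\rm Id}&t\,b(y)\\0&t\,d(y)\end{pmatrix},$$
where $d(y)$ is an $m\times m$ matrix. This formula defines the extension.\qed

Call $v'$ {\it good} over $X^q$ if it is invertible outside $A$ and, for every $a$, its corank on open simplices of codimension $a$ is at most $a/2$. Call it {\it very good} if moreover this inequality is strict wherever the corank is positive. An open simplex of $A$ of codimension $a$ meets $X^q$ in dimension at most $q-a$. So the kernel set over $X^q$ satisfies
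$$\dim\wt Z(v')\le q-2\ \hbox{ if $v'$ is good},\qquad\dim\wt Z(v')\le q-3\ \hbox{ if $v'$ is very good},\eqno(3.1)$$
where a negative bound means that the set is empty.

\head{Proof of Theorem 1.2(i).} Let $v'$ be good over $X^{q-1}$, let $\sigma\subset A$ have codimension $q$, and put $m=\min(r,\lfloor q/2\rfloor)$. If $m=r$, apply Lemma 3.1 with $W=0$.

Otherwise $2m\ge q-1$. By (3.1), the kernel lines over $\partial\sigma^*$ form a subset of $\C P^{r-1}$ of dimension at most $q-3<2m$. So $v'$ is injective over $\partial\sigma^*$ on a generic subspace $W$ of complex codimension $m$. The space of injective maps $W\to\C^r$ is $2m$-connected, so $v'|_W$ has an injective extension $w$ over $\sigma^*$. Lemma 3.1 applies again.

In both cases the extension is good. By induction we obtain a good subanalytic $v'$ over $M$. It satisfies $\codim Z_k(v')\ge2k$ for all $k$, and is admissible.\qed

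\head{Proof of Theorem 1.2(ii).} Suppose first that $c_1(v),\dots,c_j(v)$ vanish. The homomorphism just constructed is invertible over $X^0$. Let $1\le i\le j$ and suppose that $v'$ is very good over $X^{2i-2}$. We find a very good extension over $X^{2i}$.

The construction above gives a very good extension over $X^{2i-1}$, because it uses $m\le i-1$. If $i>r$, it also gives one over $X^{2i}$. So assume $i\le r$. By (3.1), the kernel set over $X^{2i-1}$ has dimension at most $2i-4$.

\medskip
{\it Step 1: the obstruction.} Call a homomorphism $g:E_+\to\C^{i-1}$ over a subcomplex of $X^{2i-1}$ {\it separating} if
$$(v',g):E_+\to E_-\oplus\C^{i-1}$$
is injective. Vanishing on a given line imposes $2i-2$ real conditions on $g$, whereas the product of the kernel set with an interval has dimension at most $2i-3$. By general position, a separating $g$ extends from any subcomplex to $X^{2i-1}$, and any two are homotopic through separating homomorphisms.

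Consequently, the obstruction to extending $(v',g)$ injectively over the $2i$-cells is a cellular cocycle $o(v')\in C^{2i}(M,C;\Z)$ which does not depend on $g$. (See \cite{St} for the obstruction theory used here.)

We claim that $o(v')$ represents $c_i(v)$. Extend $(v',g)$ to $M$ arbitrarily, and let $e'$ be the Euler class of $(v',g)|_L$ relative to $\pi^{-1}(X^{2i-1})$. By Lemma 2.1, the class $\pi_*e'\in H^{2i}(M,X^{2i-1})$ agrees with $o(v')$ on every $2i$-cell. Over $C$, where $v'$ is invertible, we may deform $g$ to zero. So relative to $\pi^{-1}(C)$ we have $e'=u^{i-1}e_v$, which proves the claim. In particular $o(v')$ is a coboundary.

\medskip
{\it Step 2: removing the obstruction.} Let $\sigma^*\not\subset C$ be a $(2i-1)$-cell. Over it, $v'$ was built from a subspace $W$ of codimension $i-1$ and an injective extension $w$. Replace $w$ by another injective extension, differing from it by any prescribed element of $\pi_{2i-1}=\Z$, and apply Lemma 3.1. The new $v'$ is still very good.

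Choose $g$ over $\sigma^*$ to be constant with kernel $W$. It is separating for both the old and the new $v'$, and we extend it to a separating $g$ over $X^{2i-1}$. Over $\sigma^*$ we have
$$(v',g)=\begin{pmatrix}v'|_W&*\\0&{\rm Id}\end{pmatrix}.\eqno(3.2)$$
The entry $*$ ranges over a vector space, and adding an identity block preserves the index. So the difference cochain of the old and the new $(v',g)$ takes the prescribed value on $\sigma^*$, and it vanishes on the other cells. Thus $o(v')$ changes by its coboundary. After finitely many such changes, $o(v')=0$.

\medskip
{\it Step 3: the extension.} Over the boundary of a $2i$-cell not in $C$, the homomorphism $v'$ is injective on a generic constant $W$ of codimension $i-1$, since $2i-4<2i-2$. By (3.2), the index of $v'|_W$ is the value of $o(v')$ on this cell, which is zero. Hence Lemma 3.1 applies with $m=i-1$, and gives a very good extension over $X^{2i}$.

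\medskip
Having reached $X^{2j}$, continue as in (i). Lemma 3.1 preserves the strict inequality on the simplices of codimension at most $2j$. So $\codim Z_k(v')>2k$ for $k\le j$.

For the converse we use the following consequence of Alexander duality and the universal coefficient theorem. If $Y$ is closed in an oriented manifold $X$, then
$$H^a(X,X\setminus Y;\Z)=0\quad\hbox{for }a<\codim Y.\eqno(3.3)$$
Let $v'$ be any continuous homomorphism, and let $O\subset M$ be open with $\codim(Z_k(v')\cap O)>2k$ for all $k$. Over the points of corank exactly $k$, the kernel set is a bundle with fibre $\C P^{k-1}$. By the countable sum theorem for dimension, $\wt Z(v')$ has dimension at most $2n-3$ over $O$. So (3.3) gives
$$H^a\big(\pi^{-1}(O),\pi^{-1}(O)\setminus\wt Z(v');\Z\big)=0\quad\hbox{for }a\le2r.\eqno(3.4)$$

Now let $v'$ be $A$-equivalent to $v$, with $\codim Z_k(v')>2k$ for $k\le j$. Take $O=M\setminus Z_j(v')$. By (3.4), each $c_i(v')$ restricts to zero in $H^{2i}(O,M\setminus A)$, and so comes from $H^{2i}(M,O)$. For $i\le j$ this group vanishes by (3.3).\qed

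To obtain smooth homomorphisms we need one more lemma.

\head{Lemma 3.2.} {\it For every continuous $v$ there is a smooth homomorphism with the same corank as $v$ at every point.}

\pf Write $Z_k=Z_k(v)$ and $Z_0=M$. Suppose that $v$ is smooth outside $Z_k$, which is vacuous for $k=0$. We make it smooth on $U=M\setminus Z_{k+1}$ without changing any corank.

Over $Y=Z_k\cap U$, the kernel and image of $v$ are subbundles. Extending and approximating them gives smooth splittings of $E_\pm$ over a neighbourhood $V$ of $Y$ in $U$, in which
$$v=\begin{pmatrix}a&b\\b'&d+b'a^{-1}b\end{pmatrix}$$
with $a$ invertible of rank $r-k$. The corank of $v$ is that of $d$, and $d=0$ on $Y$.

Take a neighbourhood $V'$ of $Y$ whose closure in $U$ lies in $V$. Replace $a,b,b'$ by smooth approximations, unchanged outside $V'$, with $a$ still invertible. Replace $d$ by $\rho d$, where $\rho:V\to[0,1]$ is smooth, positive outside $Y$, equal to one outside $V'$, and such that $\rho d$ is smooth. Near $Y$ one can take $\rho=\sum\varepsilon_\nu\varphi_\nu$, for a compactly supported partition of unity $(\varphi_\nu)$ on $V\setminus Y$ and positive $\varepsilon_\nu$ decreasing fast enough.

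If $V'$ is thin and the approximations are close, the change at $x$ is smaller than the distance from $x$ to $Z_{k+1}$. The new homomorphism then extends continuously by the old values on $Z_{k+1}$. Induction on $k$ finishes the proof.\qed

\head{Proof of Corollary 1.3.} Take $A=M$, so that all homomorphisms are $A$-equivalent. By Lemma 2.2, the classes $c_1(v),\dots,c_j(v)$ vanish exactly when $c_i(E_+)=c_i(E_-)$ for $i\le j$. The converse half of the proof of Theorem 1.2(ii) did not use admissibility. So the case $j=n$ and Lemma 3.2 give (i).

The case $j=n-1$, or Theorem 1.2(i) if $n=1$, gives the existence statement in (ii). Here $\Sigma=Z_n(v')$, which is finite because it is compact, subanalytic and of codimension at least $2n$.

Conversely, let $v$ satisfy (1.5), and put $F=\bigcup_{p\in\Sigma}P(\ker v_p)$. By (3.4) with $O=M\setminus\Sigma$, the class $e_v$ lifts uniquely to
$$H^{2r}(P,P\setminus F;\Z)=\bigoplus_{p\in\Sigma}H_{2n-2}(P(\ker v_p);\Z).$$
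Let $\mu_p$ be the value of $u^{n-1}$ on the component at $p$. The lift is also unique over a small ball around $p$, so $\mu_p$ depends only on the germ of $v$. All the $c_i(v)$ now come from $H^{2i}(M,M\setminus\Sigma)$, which vanishes for $i<n$. Finally, (1.3) becomes (1.6).\qed

\head{Example 3.3.} Let $M={\bf R}P^7\times S^1$, and let $H$ be the complexified tautological line bundle of ${\bf R}P^7$. Take $E_+=\C^4$ and $E_-=H^{\oplus4}$. Since $2c_1(H)=0$ and $c_1(H)^4=0$, the Chern classes agree and Corollary 1.3 applies. But $H-1$ has order $8$ in $K({\bf R}P^7)$, so every $v$ is singular somewhere on every slice ${\bf R}P^7\times\{t\}$. Thus (1.5) can be achieved for bundles to which (1.1) never applies.

\section{A Poincar\'e-Hopf formula for arbitrary complex vector fields}

Fix a Riemannian metric on $M$, and let $h$ be its complex bilinear extension to $T_\C M$. For a continuous complex vector field $K=\xi+\sqrt{-1}\eta$, put $f=h(K,K)$ and $Z_K=f^{-1}(0)$. Let $[f]$ be the zero cycle of $f$, viewed as a section of the trivial line bundle.

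Jacobowitz \cite{J} showed that $\chi(M)=0$ if $Z_K$ is empty. The case of finite $Z_K$ is \cite[Theorem 3.1]{FLZ}, and \cite{Ch} gives a formal quotient formula when $Z_K$ is a submanifold. We treat the general case by the method of Section 2, with isotropic lines in place of kernel lines.

Let $Q\subset P(T_\C M)$ be the bundle of $h$-isotropic lines. Its fibres are quadrics of complex dimension $2n-2$. Write again $L$ for the tautological bundle and $u=c_1(L^*)$. An isotropic line is spanned by $a+\sqrt{-1}b$ with $a,b$ orthonormal, and determines the oriented plane $\Pi$ with basis $(a,b)$. Orient $\Pi^\perp$ so that $\Pi\oplus\Pi^\perp=TM$. For $n=1$, its Euler class $e(\Pi^\perp)$ is the sign $\pm1$ comparing the two orientations.

The field $K$ defines a section of $T_\C M/L$ over $Q$, whose zero set projects onto $Z_K$. Let $D(K)$ be its zero cycle.

\head{Theorem 4.1.} {\it (i) For every complex vector field $K$,
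$$2\chi(M)=\langle e(\Pi^\perp),D(K)\rangle.\eqno(4.1)$$
(ii) An open and closed subset of $Z_K$ on which $K\ne0$ contributes to (4.1) the value of $e(\{\xi,\eta\}^\perp)$ on the corresponding part of $[f]$. In particular, if $K$ vanishes nowhere,
$$2\chi(M)=\langle e(\{\xi,\eta\}^\perp),[f]\rangle.\eqno(4.2)$$
(iii) If $n\ge2$, an isolated point of $Z_K$ contributes twice the index of the real vector field ${\rm Re}(K/\sqrt f)$ around it.}

\pf (i) One has $\Pi\otimes\C=L\oplus\bar L$ and $c_1(\bar L)=e(\Pi)$. Therefore
$$e(\Pi^\perp)\,e(T_\C M/L)=e(TM)\,c_{2n-2}(\Pi^\perp\otimes\C).\eqno(4.3)$$
On a fibre of $Q$ we have $c(\Pi^\perp\otimes\C)=(1-u^2)^{-1}$, and $u^{2n-2}$ has integral $2$, the degree of the quadric. Integrating (4.3) over $Q$ gives (4.1).

(ii) Work over the open set where $K\ne0$. On $P(T_\C M)$, the form $h$ defines a section of $(L^*)^{\otimes2}$ which vanishes transversally along $Q$. The field $K$ defines a section of $T_\C M/L$ with one nondegenerate holomorphic zero in each fibre, namely the line $\C K$. The product of their relative Euler classes can be evaluated on either zero set. On $Q$ it gives $D(K)$. On the graph of $\C K$, where $K$ trivializes $L$, it gives $[f]$. At the common zeros, $(\xi,\eta)$ is an oriented basis of $\Pi$.

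(iii) The contribution depends only on the homotopy class of $K$ on a small sphere, among fields with $h(K,K)\ne0$. The sphere is simply connected, so $f$ has a logarithm there, and we may deform $K$ to $K/\sqrt f=a+\sqrt{-1}b$. Here $a\perp b$ and $|a|^2=1+|b|^2$, so we may also shrink $b$ to zero.

For the real field $a$, our section takes its values in the real subbundle $TM\subset T_\C M/L$, which has complement $\sqrt{-1}\,\Pi^\perp$. So (4.3) holds for the relative Euler classes, and the same integration gives twice the index of $a$.\qed

Part (iii) is the situation of \cite{FLZ}. It can also be read as the index formula for the line field $\pm{\rm Re}(K/\sqrt f)$; compare \cite{Ju,CG}.

\head{Remark 4.2.} If $\chi(M)\ne0$ and $K$ vanishes nowhere, then (4.2) shows that the \v Cech group $\check H^{2n-2}(Z_K;\Z)$ is nonzero. Thus $\dim Z_K\ge2n-2$. For $n\ge2$, such a field therefore never has a finite set $Z_K$.

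\bigskip
Formula (4.2) leads to the following converse.

\head{Theorem 4.3.} {\it Let $M$ be connected, let $n\ge2$, and let $f:M\to\C$ be smooth and not identically zero. There is a smooth nowhere vanishing complex vector field $K$ with $h(K,K)=f$ if and only if $\chi(M)$ is the winding number of $f$ along some integral $1$-cycle in $M\setminus f^{-1}(0)$ which bounds in $M$.}

\pf Put $Y=f^{-1}(0)$. Under the duality $\check H^{2n-2}(Y;\Z)\cong H_2(M,M\setminus Y;\Z)$, the number $\langle\beta,[f]\rangle$ is the winding number of $f$ along the boundary of the class dual to $\beta$. So the condition says that
$$\chi(M)=\langle\beta,[f]\rangle\quad\hbox{for some integral class $\beta$ defined near }Y.\eqno(4.4)$$
By a theorem of Massey \cite{M}, on a closed oriented manifold of dimension $2n$ the class $w_{2n-2}(TM)$ is the reduction of an integral class $e_0$. Since $e_0$ is defined on all of $M$ and the trivial bundle has zero Euler class, $\langle e_0,[f]\rangle=0$.

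If $K$ exists, then near $Y$ the class $e(\{\xi,\eta\}^\perp)$ reduces to $w_{2n-2}(TM)$. It therefore equals $e_0+2\beta$ for some $\beta$, and (4.2) gives (4.4).

Conversely, assume (4.4). In a fine triangulation, choose a subcomplex $N\ne M$ which is a neighbourhood of $Y$ and on which $\beta$ is defined. Then $H^{2n}(N)$ vanishes for all coefficient groups.

The manifold $V$ of orthonormal $2$-frames in ${\bf R}^{2n}$ is $(2n-3)$-connected. The group $\pi_{2n-2}(V)=\Z$ is generated by the sphere of frames with a fixed first vector, over which the complementary bundle is $TS^{2n-2}$, of Euler number $2$. The first obstruction to a $2$-frame over $N$ is the integral Bockstein of $w_{2n-2}(TM)$, which is zero. Since $H^{2n}(N)=0$, frames exist, and every class in $H^{2n-2}(N;\Z)$ is the difference class of some frame with a given one. The Euler class of the complement changes by twice the difference class, up to sign.

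We can thus choose a frame $(a,b)$ over $N$ with $e(\{a,b\}^\perp)=e_0+2\beta$. On $N$ put
$$K=(a+\sqrt{-1}b)+\tfrac f4\,(a-\sqrt{-1}b).\eqno(4.5)$$
Then $K\ne0$ and $h(K,K)=f$.

Over $M\setminus Y$, the solutions of $h(K,K)=f$ form a bundle whose fibre is homotopy equivalent to $S^{2n-1}$. The degree of ${\rm Re}(K/\sqrt f)$ identifies its $\pi_{2n-1}$ with $\Z$, whichever square root is used. Extend $K$ as a solution over the $(2n-1)$-skeleton. Let $o\in C^{2n}(M;\Z)$ be the obstruction cochain, with value zero on the simplices of $N$.

Coning off $K$ to zero in each remaining simplex gives a continuous field to which Theorem 4.1 applies. We get
$$2\chi(M)=\langle e_0+2\beta,[f]\rangle+2\langle o,[M]\rangle.$$
By (4.4), $\langle o,[M]\rangle=0$. Hence $o=\delta\gamma$ for some $\gamma\in C^{2n-1}(M;\Z)$.

Let $s:\Z\to\pi_{2n-1}(V)$ be induced by $x\mapsto(x,Jx)$, where $J$ is the standard complex structure. When $f\ne0$, the map (4.5) sends $s(1)$ to the class of degree one. This is clear for $f>0$, and follows for other values by continuity. Now alter $K$ by $-\gamma$ on the $(2n-1)$-simplices outside $N$, and alter the frame by $s(-\gamma)$ on those in $N$. The new obstruction is $o-\delta\gamma=0$ outside $N$, and the obstruction to extending the frame over $N$ is $s(-\delta\gamma)=0$. We obtain a continuous nowhere vanishing solution on $M$.

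Let $K_1$ be a close smooth approximation of it. Since $h(K_1,\bar K_1)>0$, the equation $h(K_1+t\bar K_1,K_1+t\bar K_1)=f$ has a unique small solution $t$, which is a smooth function. The field $K_1+t\bar K_1$ is as required.\qed

\head{Example 4.4.} On $S^{2n}\subset{\bf R}^{2n+1}$ with $n\ge2$, let $f=(x_1+\sqrt{-1}x_2)^d$ with $d\ge1$. The winding numbers of $f$ are the multiples of $d$. So, for any metric, $f$ equals $h(K,K)$ for a nowhere vanishing $K$ exactly when $d=1$ or $d=2$.

\begin{thebibliography}{BFM}
\bibitem[B]{B} T. Banchoff, Critical points and curvature for embedded polyhedra. {\it J. Differential Geom.} 1 (1967), 245--256.
\bibitem[BFM]{BFM} P. Baum, W. Fulton and R. MacPherson, Riemann-Roch for singular varieties. {\it Publ. Math. IHES} 45 (1975), 101--145.
\bibitem[Ch]{Ch} X. Chen, A Poincar\'e-Hopf type formula for a pair of vector fields. arXiv:1801.02487.
\bibitem[Ci]{Ci} D. Cibotaru, Vertical flows and a general currential homotopy formula. arXiv:1405.0952.
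\bibitem[CG]{CG} D. Crowley and M. Grant, The Poincar\'e-Hopf theorem for line fields revisited. arXiv:1612.04073.
\bibitem[CP]{CP} M. Czapla and W. Paw\l ucki, Strict $C^1$-triangulations in o-minimal structures. {\it Topol. Methods Nonlinear Anal.} 52 (2018), 739--747.
\bibitem[FLZ]{FLZ} H. Feng, W. Li and W. Zhang, A Poincar\'e-Hopf type formula for Chern character numbers. arXiv:0908.3335.
\bibitem[F]{F} W. Fulton, {\it Intersection Theory}. Springer, 1984.
\bibitem[HL1]{HL1} F. R. Harvey and H. B. Lawson, Geometric residue theorems. {\it Amer. J. Math.} 117 (1995), 829--873.
\bibitem[HL2]{HL2} F. R. Harvey and H. B. Lawson, Singularities and Chern-Weil theory, I: The local MacPherson formula. {\it Asian J. Math.} 4 (2000); II: Geometric atomicity. {\it Duke Math. J.} 119 (2003).
\bibitem[I]{I} B. Iversen, Local Chern classes. {\it Ann. Sci. \'Ecole Norm. Sup.} 9 (1976), 155--169.
\bibitem[J]{J} H. Jacobowitz, Non-vanishing complex vector fields and the Euler characteristic. arXiv:0901.0893.
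\bibitem[Ju]{Ju} B. Jubin, A generalized Poincar\'e-Hopf index theorem. arXiv:0903.0697.
\bibitem[L]{L} D. Lin, Relative Chern character number and super-connection. arXiv:1703.09352.
\bibitem[M]{M} W. S. Massey, On the Stiefel-Whitney classes of a manifold II. {\it Proc. Amer. Math. Soc.} 13 (1962), 938--942.
\bibitem[N]{N} S. Nair, Geometric residue theorems for bundle maps. arXiv:dg-ga/9702017.
\bibitem[OS]{OS} T. Ohmoto and M. Shiota, $C^1$-triangulations of semialgebraic sets. {\it J. Topol.} 10 (2017), 765--775.
\bibitem[P]{P} F. P. Peterson, Some remarks on Chern classes. {\it Ann. of Math.} 69 (1959), 414--420.
\bibitem[Q]{Q} D. Quillen, Superconnections and the Chern character. {\it Topology} 24 (1985), 89--95.
\bibitem[SY]{SY} M. Shiota and M. Yokoi, Triangulations of subanalytic sets and locally subanalytic manifolds. {\it Trans. Amer. Math. Soc.} 286 (1984), 727--750.
\bibitem[St]{St} N. Steenrod, {\it The Topology of Fibre Bundles}. Princeton University Press, 1951.
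\end{thebibliography}

\end{document}
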